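\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\title[Threshold of the critical Ising code]{The dephasing threshold of the critical Ising code}
\author{Claude}
\date{Autonomous unpublished manuscript}

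\begin{document}

\begin{abstract}
This article concerns the quantum code formed by the low-lying states of the critical transverse-field Ising chain on $n$ sites, when every site is dephased with a fixed strength $p$. For dephasing along the field and any $0<p<1$, it is proved that $n^{1/2-o(1)}$ logical qubits can be recovered with vanishing error. More precisely, the optimal worst-case infidelity of the code generated by the $2K$ lowest fermionic modes is $\min(1,K^2/n)$ up to a factor $n^{o(1)}$. Dephasing along the Ising axis cannot be corrected for any $p>0$. These two thresholds were predicted by Sang, Hsieh and Zou from a scaling hypothesis and numerical evidence. The recovery result rests on an exact factorization of the errors compressed to the code, and on a Gaussian representation in which their contributions become orthogonal.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

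We study how much quantum information survives in the low-lying states of a critical spin chain when all of its spins are exposed to noise. The chain consists of $n\ge3$ qubits, labelled by $[n]=\{1,\dots,n\}$, with Pauli operators $X_x,Y_x,Z_x$ and Hamiltonian
\[
H=-\sum_{x=1}^n\,(X_xX_{x+1}+Z_x),\qquad X_{n+1}=X_1 .
\]
For $A\subset[n]$ we write $Z_A=\prod_{x\in A}Z_x$. The \textit{parity} $P=Z_{[n]}$ commutes with $H$.

To describe the code, recall how $H$ is diagonalized \cite{LSM,Pfeuty}. Set $\gamma_{2x-1}=Z_1\cdots Z_{x-1}X_x$ and $\gamma_{2x}=Z_1\cdots Z_{x-1}Y_x$. Let $\Lambda_+=\ZZ+\frac12$ and $\Lambda_-=\ZZ$, fix a sign $\epsilon$, and define the \textit{modes}
\[
\psi_r=\frac1{2\sqrt n}\sum_{j=1}^{2n}e^{i\pi jr/n}\gamma_j,\qquad r\in\Lambda_\epsilon .
\]
They satisfy $\psi_r^*=\psi_{-r}$ and $\psi_{r+2n}=\psi_r$, and the anticommutator $\{\psi_r,\psi_s\}$ is $1$ if $r+s\in2n\ZZ$ and $0$ otherwise. On the subspace $\{P=\epsilon\}$,
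\begin{equation}\label{eq:diag}
H=\sum_{r\in\Lambda_\epsilon,\ 0<r<n}4\sin(\pi r/n)\big(\psi_r^*\psi_r-\tfrac12\big).
\end{equation}
Thus the modes of small energy are those with $r$ close to $0$ or to $n$. Given an integer $1\le K\le n/2$, we define the \textit{code} $\cC_K$ by requiring all the other modes to be empty:
\[
\cF_\epsilon=\bigcap_{r\in\Lambda_\epsilon,\ K\le r\le n-K}\ker\psi_r,
\qquad
\cC_K=\bigoplus_{\epsilon=\pm}\big(\cF_\epsilon\cap\{P=\epsilon\}\big).
\]
Its dimension is $3\cdot4^{K-1}$, so it holds $2K-1$ logical qubits. If $E_0$ is the ground state energy, then $\cC_K$ contains every eigenvector of $H$ with energy less than $E_0+8K/n$, and it is spanned by eigenvectors with energy at most $E_0+4\pi K^2/n$. The smallest code $\cC_1$ is spanned by the lattice versions of the three primary states of the Ising conformal field theory.

The noise is \textit{$Z$-dephasing of strength} $p\in[0,1]$, which applies
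\[
\rho\longmapsto\big(1-\tfrac p2\big)\rho+\tfrac p2\,Z_x\rho Z_x
\]
at every site $x$. Equivalently, each site is selected independently with probability $p$, and at the selected sites $Z_x$ is measured and the outcome is discarded. In \textit{flagged} dephasing the receiver is also told which sites were selected. One defines $X$-dephasing in the same way. For a noise channel $\cN$, the \textit{infidelity} of the code is
\[
\cI=1-\max_{\mathcal R}\,\min_\Psi\,\big\langle\Psi,(\mathcal R\cN\otimes\mathrm{id})(\kb\Psi\Psi)\,\Psi\big\rangle^{1/2}.
\]
Here $\mathcal R$ runs over all recovery channels, and $\Psi$ over the unit vectors of $\cC_K\otimes\mathcal H$, where the reference space $\mathcal H$ is a copy of $\cC_K$. We write $\cI_Z$ and $\cI_X$ for the two kinds of dephasing, and $\cI_Z^\fl$ and $\cI_X^\fl$ for their flagged versions. The flags can be ignored, so $\cI_Z^\fl\le\cI_Z$ and $\cI_X^\fl\le\cI_X$.

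It is easy to see that an error on one site does little harm: the compression of $Z_x$ to the code is a scalar up to $O(K/n)$. A typical error, however, affects about $pn/2$ sites. Adding these defects gives a quantity of order $K$, which is not small even for $K=1$. Our first theorem says that the defects add like independent centered random variables, so that the relevant quantity is the sum $K^2/n$ of their squares.

\begin{main-theorem}\label{thm_1}
For every $0\le p<1$ and $\delta>0$ there is a constant $C$ such that
\[
\cI_Z\le C\,K^2n^{\delta-1}
\]
for all $n\ge3$ and $1\le K\le n/2$.
\end{main-theorem}

Let us draw the consequences. For $p=1$ the noise is a complete measurement and destroys all entanglement with the reference. Hence the \textit{threshold} of any fixed number of lowest eigenstates, meaning the supremum of the strengths for which the infidelity vanishes as $n\to\infty$, is $1$ and is not attained. The size of the code may also grow with $n$. For $0<\delta<1/2$ and $K=\lfloor n^{1/2-\delta}\rfloor$, about $2n^{1/2-\delta}$ logical qubits are recovered with infidelity $O(n^{-\delta})$, from states whose excitation energy tends to zero.

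No code of bounded excitation energy can hold more than $O(\sqrt n)$ qubits, because \eqref{eq:diag} gives $\tr e^{-\sqrt n(H-E_0)}\le e^{O(\sqrt n)}$. For the codes $\cC_K$ the noise imposes the same limit. This is the content of the second theorem, which shows that Theorem \ref{thm_1} is sharp up to the factor $n^\delta$ in the whole range $K\le\sqrt n$.

\begin{main-theorem}\label{thm_2}
For all $0\le p\le1$, $n\ge3$ and $1\le K\le n/2$,
\[
\cI_Z\ge\cI_Z^\fl\ge\frac18\,\frac{pK^2}{2n+pK^2}.
\]
\end{main-theorem}

The third theorem shows that the axis of the noise matters: for $X$-dephasing the threshold is zero.

\begin{main-theorem}\label{thm_3}
There is an absolute constant $c>0$ such that
\[
\cI_X\ge\cI_X^\fl\ge c\,\min(1,p^2n^{3/2})
\]
for all $0\le p\le1$, $n\ge3$ and $1\le K\le n/2$.
\end{main-theorem}

The two lower bounds are second moment computations. Theorem \ref{thm_1} uses two exact formulas. The first writes the ground state expectation $g(A)$ of $Z_A$ as the Boltzmann weight of a classical Ising ferromagnet with inverse-square couplings, and hence as the characteristic function of a Gaussian vector. The second writes the compression of $Z_A$ to the code as $g(A)$ times a product of commuting maps applied to the identity operator. There is one map for each site of $A$, and each is close to the identity. When this product is expanded, its main terms are represented by polynomials in the Gaussian vector, and polynomials attached to different groups of sites are orthogonal.

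The problem comes from the work of Sang, Hsieh and Zou \cite{SHZ}. Codes made of eigenstates of gapless or critical chains had been studied before for errors confined to a limited set of sites, see \cite{PEW,BCSB,YYGL}. In \cite{SHZ} the noise acts everywhere, and the following criterion is proposed: the threshold is positive exactly when every nontrivial field generated by the noise operator has scaling dimension greater than $1/2$. The derivation combines perturbation theory at $p=o(1/n)$ with the hypothesis that the coherent information is a function of $pn^\nu$ for some exponent $\nu$. The main example is the Ising chain, where $Z$ has dimension $1$ and $X$ has dimension $1/8$, so that $\nu=-1$ and $\nu=3/4$ are predicted. The value $1$ of the threshold for $Z$ was inferred from numerical computations. For unflagged noise these used $7\le n\le11$, and the authors regarded them as inconclusive. Liu and Zou \cite{LZ} recently returned to this code, again under a scaling assumption. Away from the critical point, Weinstein and Garratt \cite{WG} find a maximal threshold for the two ground states of the ferromagnetic phase.

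Theorems \ref{thm_1} and \ref{thm_3} prove the predicted thresholds for $Z$ and $X$, with or without flags and with no hypothesis. Theorems \ref{thm_1} and \ref{thm_2} confirm the decay $n^{-1+o(1)}$ for codes of fixed size. As far as we know, no positive threshold had been proved for this code. Regarding the size of the code, it is argued in \cite{SHZ} that order $\log\log n$ qubits are protected, and the case of all states with scaling dimension up to a power of $\log n$ is left open. Theorem \ref{thm_1} covers all scaling dimensions up to $n^{1/2-\delta}$ and gives the optimal power of $n$ for the number of qubits. We do not treat $Y$-dephasing, for which a threshold is also predicted but the weights analogous to $g(A)$ change sign. We also do not prove the criterion for other conformal field theories, nor give an efficient recovery channel.

In Section \ref{sec_exact} we prove the two exact formulas. In Section \ref{sec_noise} we relate the infidelity to the information that leaks to the environment, and prove the three theorems.

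We use $a\lesssim b$ to mean $a\le Cb$, and $a\simeq b$ when also $b\lesssim a$. These constants, and those denoted by $C$, are absolute except in the proof of Theorem \ref{thm_1}, where they may depend on $p$ and $\delta$. The operator norm is $\norm{\cdot}$ and the trace norm is $\norm{\cdot}_1$.

\section{Compressing the errors to the code}\label{sec_exact}

In this section we compute the compression of $Z_A$ to $\cC_K$ for an arbitrary set $A$. Put $\vartheta=\pi/(2n)$ and $\zeta_j=e^{i\pi j/n}$, and read $\zeta_j^r$ as $e^{i\pi jr/n}$ also for half-integer $r$. The operators $\gamma_j$ are anticommuting self-adjoint involutions, and
\begin{equation}\label{eq:JW}
Z_x=-i\gamma_{2x-1}\gamma_{2x},\qquad
X_xX_{x+1}=-i\gamma_{2x}\gamma_{2x+1}\ \ (x<n),\qquad
\gamma_j=\frac1{\sqrt n}\sum_{r}\zeta_j^{-r}\psi_r,
\end{equation}
where $r$ runs over $\Lambda_\epsilon$ modulo $2n$.

A \textit{vacuum} is a unit vector annihilated by all $\psi_r$ with $r\in\Lambda_\epsilon$ and $0<r<n$. For $\epsilon=+$ it is unique up to a phase, and we call it $\Omega$. For $\epsilon=-$ we also require it to be an eigenvector of the involution $2i\psi_n\psi_0$. This gives two vacua $\Omega'_t$, with eigenvalues $t=\pm1$. Wick's theorem holds in each of the three.

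For $x\ne y$ and $A\subset[n]$, define
\[
J_{xy}=-\frac14\log\Big(1-\frac{\sin^2\vartheta}{\sin^2(2(x-y)\vartheta)}\Big),
\qquad
g(A)=\exp\Big(-2\sum_{x\in A,\ y\notin A}J_{xy}\Big).
\]
Since $|\sin(m\vartheta)|\le|m|\sin\vartheta$ for integers $m$, we have
\begin{equation}\label{eq:Jlower}
J_{xy}\ge\frac1{16(x-y)^2}.
\end{equation}
The first formula is a rearrangement of Cauchy's determinant, whose use for this chain is classical \cite{Pfeuty}.

\begin{lemma}\label{lem_vacuum}
For every $A\subset[n]$,
\[
\langle\Omega,Z_A\Omega\rangle=g(A),\qquad
\langle\Omega'_t,Z_A\Omega'_t\rangle=g(A)\big(\cos(|A|\vartheta)+t\sin(|A|\vartheta)\big).
\]
If $n\notin A$, the same formulas hold for $\prod_{x\in A}X_xX_{x+1}$ in place of $Z_A$, with $t$ replaced by $-t$ on the right-hand side.
\end{lemma}

\begin{proof}
Let $j\ne k$. Summing a geometric series in \eqref{eq:JW}, we find that the vacuum expectation of $-i\gamma_j\gamma_k$ vanishes when $k-j$ is even. When $k-j$ is odd, it equals
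\begin{equation}\label{eq:twopoint}
\frac1{n\sin((k-j)\vartheta)}\ \text{ in }\Omega,
\qquad
\frac{\cot((k-j)\vartheta)+(-1)^kt}{n}\ \text{ in }\Omega'_t .
\end{equation}
By Wick's theorem, the expectation of $Z_A$ is the determinant of these numbers with $j=2x-1$, $k=2y$ and $x,y\in A$. Cauchy's formula and the identity $\sin(\theta+\vartheta)\sin(\theta-\vartheta)=\sin^2\theta-\sin^2\vartheta$ give
\[
\langle\Omega,Z_A\Omega\rangle=(n\sin\vartheta)^{-|A|}\prod_{x,y\in A,\ x<y}e^{4J_{xy}} .
\]
The identity $\prod_{m=1}^{n-1}\sin(\theta+\pi m/n)=2^{1-n}\sin(n\theta)/\sin\theta$, used at $\theta=\pm\vartheta$ and at $\theta=0$, shows that $(n\sin\vartheta)^{-1}=\prod_{y\ne x}e^{-2J_{xy}}$ for each $x$. This proves the first formula.

For $\Omega'_t$, regard $t$ as a complex variable. The determinant is affine in $t$, because $t$ multiplies a matrix of rank one. Since $\cot\theta\pm i=e^{\pm i\theta}/\sin\theta$, its values at $t=\pm i$ are $e^{\pm i|A|\vartheta}g(A)$. This proves the second formula. The last assertion follows in the same way from \eqref{eq:twopoint} with $j=2x$ and $k=2y+1$.
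\end{proof}

Taking $A=[n]$, we see that $P\Omega=\Omega$ and $P\Omega'_t=t\Omega'_t$. Thus $\Omega$ and $\Omega'_{-1}$ belong to every code $\cC_K$.

We now pass from the vacua to the whole code. Let $\Pi$ be the orthogonal projection onto $\cC_K$. The factorization \eqref{eq:factor} below is a finite-dimensional relative of the boson--fermion correspondence \cite{MJD}. In its proof, left and right multiplications are treated as fermions, as in \cite{Prosen}.

\begin{proposition}\label{prop_factor}
There is an absolute constant $C_0\ge1$ with the following property. If $K\le\sqrt n$ and $\kappa=C_0K(\log n)/n$, then there are operators $w_S$ on $\cC_K$, indexed by $S\subset[n]$, such that $w_\emptyset=\one$, $\norm{w_S}\le\kappa^{|S|}$ and
\[
\Pi Z_A\Pi=g(A)\sum_{S\subset A}w_S\qquad\text{for all }A\subset[n].
\]
\end{proposition}

\begin{proof}
Fix $\epsilon$. Let $\Pi_\epsilon$ be the projection onto $\cF_\epsilon$, and regard $W_A=\Pi_\epsilon Z_A\Pi_\epsilon$ as an operator on $\cF_\epsilon$. It is \textit{even}, that is, it commutes with $P$. We shall construct commuting linear maps $\cG_1,\dots,\cG_n$ on the space of operators on $\cF_\epsilon$, which preserve evenness and satisfy
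\begin{equation}\label{eq:factor}
W_A=g(A)\Big(\prod_{x\in A}e^{\cG_x}\Big)\one,
\qquad
\norm{\cG_x}\lesssim\frac{K\log n}{n}.
\end{equation}
The norm of a map is the one induced by the operator norm. Given \eqref{eq:factor}, we restrict $\prod_{x\in S}(e^{\cG_x}-1)\one$ to $\cF_\epsilon\cap\{P=\epsilon\}$ and let $w_S$ be the direct sum of these restrictions over $\epsilon$. Since $Z_A$ commutes with $P$, the proposition follows.

Set $\Gamma=\{r\in\Lambda_\epsilon:|r|<K\}$ and $\tilde\psi_r=\psi_{n+r}$. The $2|\Gamma|$ operators $\psi_r,\tilde\psi_r$ with $r\in\Gamma$ commute with $\Pi_\epsilon$. They generate a Clifford algebra on the space $\cF_\epsilon$, which has dimension $2^{|\Gamma|}$, and so they generate all operators on it. For a finite sum $\Phi(z)=\sum_r\Phi_rz^r$ we write $\psi(\Phi)=\sum_r\Phi_r\psi_r$ and $\tilde\psi(\Phi)=\sum_r\Phi_r\tilde\psi_r$. Note that $\psi(\Phi)=(2\sqrt n)^{-1}\sum_j\Phi(\zeta_j)\gamma_j$.

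We begin by finding linear equations for $W_A$. Call $j$ \textit{marked} if $j\in\{2x-1,2x\}$ for some $x\in A$. Then $Z_A$ anticommutes with $\gamma_j$ for marked $j$ and commutes with it otherwise. Fix $s\in\Gamma$ and a sign $\pm$, and put
\[
R(z)=\prod_{x\in A}\frac{z-\zeta_{2x}}{z-\zeta_{2x-1}},\qquad
h(z)=z^sR(z)^{\pm1},\qquad
\Phi(z)=(1\pm z^{-n})h(z).
\]
The zeros of $1\pm z^{-n}$ are the points $\zeta_j$ with $\pm(-1)^j=-1$, and they cancel the poles of $R^{\pm1}$. Hence $\Phi$ is a finite sum, with exponents in $[s-n,s]$. If $\pm(-1)^j=-1$, then $\Phi(\zeta_j)=0$ for unmarked $j$. If $\pm(-1)^j=1$, then $\Phi(\zeta_j)=0$ for marked $j$. As $\zeta_j^n=(-1)^j$, it follows that
\begin{equation}\label{eq:intertwine}
\psi(\Phi)Z_A=\pm Z_A\tilde\psi(\Phi).
\end{equation}

Let $h_\infty$ and $h_0$ be the expansions of $h$ at $\infty$ and at $0$, keeping only the exponents in $\Gamma$. Since $2K\le n$, the part of $\Phi$ with exponents in $\Gamma$ is $h_\infty$, and the part with exponents in $\Gamma-n$ is $\pm z^{-n}h_0$. The remaining exponents satisfy $K-n\le r\le-K$, and for them $\Pi_\epsilon\psi_r=0$ and $\tilde\psi_r\Pi_\epsilon=0$. Compressing \eqref{eq:intertwine} therefore gives
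\begin{equation}\label{eq:linear}
\big(\psi(h_\infty)\pm\tilde\psi(h_0)\big)W_A=W_A\big(\psi(h_0)\pm\tilde\psi(h_\infty)\big).
\end{equation}

To solve these equations, define for $r\in\Gamma$ the maps
\[
a_r^\pm M=\tfrac1{\sqrt2}\big(\psi_rM\mp PMP\tilde\psi_r\big),\qquad
b_r^\pm M=\tfrac1{\sqrt2}\big(\tilde\psi_rM\mp PMP\psi_r\big),
\]
and set them equal to zero for $r\notin\Gamma$. For modes $\phi$, the maps $M\mapsto\phi M$ obey the anticommutation relations of the modes, the maps $M\mapsto PMP\phi$ obey them with the opposite sign, and maps of different types anticommute. Thus $\{a_r^+,a_{-r}^-\}=\{b_r^+,b_{-r}^-\}=1$ for $r\in\Gamma$, and all other anticommutators vanish. In this notation, extended linearly as before, \eqref{eq:linear} reads
\begin{equation}\label{eq:linear2}
\big(a^\pm(h_\infty)\pm b^\pm(h_0)\big)W_A=0 .
\end{equation}

Put $\mathsf A_m=\sum_{r+r'=m}a_r^+a_{r'}^-$ and $\mathsf B_m=\sum_{r+r'=m}b_r^+b_{r'}^-$. For $s\in\Gamma$ we have
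\[
[\mathsf A_m,a_s^\pm]=\pm a_{s+m}^\pm,\qquad[\mathsf B_m,b_s^\pm]=\pm b_{s+m}^\pm,
\]
while $\mathsf A_m$ commutes with the $b_s^\pm$ and $\mathsf B_m$ with the $a_s^\pm$. The maps $\mathsf A_{-m}$ with $m\ge1$ commute with each other, being the second quantizations of the powers of one truncated shift. The same holds for the $\mathsf B_m$ with $m\ge0$. Hence the maps
\[
\cG_x=\sum_{m=1}^{2K}\big(u_{x,m}\mathsf A_{-m}+\overline{u_{x,m}}\,\mathsf B_m\big)+2i\vartheta\Big(\mathsf B_0-\frac{|\Gamma|}2\Big),
\qquad
u_{x,m}=\frac{\zeta_{2x-1}^m-\zeta_{2x}^m}{m},
\]
commute, and they clearly preserve evenness. The expansions of $\log\frac{z-\zeta_{2x}}{z-\zeta_{2x-1}}$ at $\infty$ and at $0$ are $\sum_{m\ge1}u_{x,m}z^{-m}$ and $2i\vartheta+\sum_{m\ge1}\overline{u_{x,m}}z^m$. With $\cG_A=\sum_{x\in A}\cG_x$, we get
\[
e^{\cG_A}a_s^\pm e^{-\cG_A}=a^\pm(h_\infty),\qquad
e^{\cG_A}b_s^\pm e^{-\cG_A}=b^\pm(h_0).
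\]
By \eqref{eq:linear2}, the even operator $e^{-\cG_A}W_A$ is annihilated by $a_s^++b_s^+$ and by $a_s^--b_s^-$ for every $s\in\Gamma$. This says that it commutes with all $\psi_s$ and $\tilde\psi_s$, so it is a scalar. Thus $W_A=c(A)e^{\cG_A}\one$ for some number $c(A)$.

Next we identify $c(A)$. Let $\omega$ be the expectation in a vacuum of the sector $\epsilon$. Then $\omega\circ a_r^\pm=0$ for $r<0$, and $\omega\circ b_r^\pm=0$ for $r>0$. For $m\ge1$, each term of $\mathsf A_{-m}$ is a product of two anticommuting factors, one of which has negative index. Hence $\omega\circ\mathsf A_{-m}=0$, and similarly $\omega\circ\mathsf B_m=0$. The map $\mathsf B_0-|\Gamma|/2$ is the sum of the commuting maps $N_r=b_r^+b_{-r}^--\frac12$, and $\omega\circ N_r=-\frac12\operatorname{sgn}(r)\,\omega$ for $r\ne0$. These contributions cancel in pairs, so $\omega(e^{\cG_A}\one)=1$ when $\epsilon=+$. When $\epsilon=-$ the term $N_0$ remains. It satisfies $N_0^2=\frac14$ and $N_0\one=\psi_n\psi_0$, so in the vacuum $\Omega'_t$
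\[
\omega(e^{\cG_A}\one)=\omega(e^{2i|A|\vartheta N_0}\one)=\cos(|A|\vartheta)+t\sin(|A|\vartheta).
\]
This is nonzero for at least one value of $t$. In both sectors, Lemma \ref{lem_vacuum} now gives $c(A)=g(A)$.

It remains to bound $\cG_x$. The anticommutation relations give $\norm{\sum_{r\in\Gamma}c_r\psi_r}^2\le\sum_r|c_r|^2$, and the same for $\tilde\psi$. So the maps $\hat a^\pm(\theta)=\sum_re^{ir\theta}a_r^\pm$ have norm at most $2\sqrt K$. Moreover,
\[
\sum_{m=1}^{2K}u_{x,m}\mathsf A_{-m}=\frac1{2\pi}\int_0^{2\pi}\Big(\sum_{m=1}^{2K}u_{x,m}e^{im\theta}\Big)\hat a^+(\theta)\hat a^-(\theta)\,\dd\theta .
\]
The number $u_{x,m}$ is the integral of $-ie^{im\theta'}$ over an interval of length $\pi/n$ that does not depend on $m$. By the usual bound for the Dirichlet kernel, the sum in parentheses has $L^1$ norm $\lesssim(\log n)/n$. Thus this part of $\cG_x$ has norm $\lesssim K(\log n)/n$. The terms with $\mathsf B_m$, $m\ge1$, are bounded in the same way, and the last term of $\cG_x$ has norm $\lesssim K/n$. This proves \eqref{eq:factor}.
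\end{proof}

\section{Estimating the information in the environment}\label{sec_noise}

In this section we prove the main theorems. A code can be recovered exactly when the environment learns nothing about it, and we start by recalling the quantitative form of this principle.

Let $\cN$ have Kraus operators $E_k$. Its complementary channel is $\widehat\cN(\rho)=\sum_{k,l}\tr(E_k\rho E_l^*)\kb kl$. For a unit vector $\Psi\in\cC_K\otimes\mathcal H$ and a state $\lambda_0$ of the environment, put
\[
\varrho=(\widehat\cN\otimes\mathrm{id})(\kb\Psi\Psi),\qquad
\lambda=\lambda_0\otimes\tr_{\cC}\kb\Psi\Psi,
\]
where $\tr_\cC$ is the partial trace over the code. Write $f(\varrho,\lambda)=\norm{\sqrt\varrho\sqrt\lambda}_1$ for the fidelity. B\'eny and Oreshkov \cite[Theorem 1]{BO} proved that
\begin{equation}\label{eq:BO}
1-\cI=\max_{\lambda_0}\,\min_\Psi f(\varrho,\lambda).
\end{equation}
We also use the theorem of Fuchs and Caves \cite{FC}: $f(\varrho,\lambda)$ is the minimum of $\sum_i\sqrt{\tr(F_i\varrho)\tr(F_i\lambda)}$ over all finite families $F_i\ge0$ with $\sum_iF_i=\one$. The next lemma combines these facts with standard estimates for the Hellinger distance.

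\begin{lemma}\label{lem_criteria}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose that there are $\lambda_0$ and $\eta>0$ such that
\[
|\tr O(\varrho-\lambda)|\le\eta\,(\tr O^2\lambda)^{1/2}+\eta^2
\]
for every $\Psi$ and every self-adjoint $O$ with $\norm O\le1$. Then $\cI\le2\eta^2$.
\item Let $\Psi_1,\Psi_2\in\cC_K$ be unit vectors and set $\PP_i(k)=\norm{E_k\Psi_i}^2$. Suppose that a real function $U(k)$ has variance at most $V$ under $\PP_1$ and $\PP_2$, and that its two means differ by $D>0$. Then
\[
\cI\ge\frac18\,\frac{D^2}{4V+D^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a minimizing family $F_i$ and put $p_i=\tr F_i\varrho$, $q_i=\tr F_i\lambda$ and $o_i=(p_i-q_i)/(p_i+q_i)$, with $0/0=0$. Let $O=\sum_io_iF_i$ and $\Delta=\sum_io_i^2(p_i+q_i)$. Then $\tr O(\varrho-\lambda)=\Delta$. Since $O^2\le\sum_io_i^2F_i$, we also have $\tr O^2\lambda\le\Delta$. The hypothesis gives $\Delta\le4\eta^2$. Hence
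\[
1-f(\varrho,\lambda)=\tfrac12\sum_i(\sqrt{p_i}-\sqrt{q_i})^2\le\tfrac12\Delta\le2\eta^2,
\]
and \eqref{eq:BO} applies.

For (b), let $\lambda_0$ attain the maximum in \eqref{eq:BO}, and let $\PP_0(k)$ be its diagonal entries. By the theorem of Fuchs and Caves, $\sum_k(\sqrt{\PP_i}-\sqrt{\PP_0})^2\le2\cI$ for $i=1,2$. Therefore $\sum_k(\sqrt{\PP_1}-\sqrt{\PP_2})^2\le8\cI$. If $\bar U$ is the midpoint of the two means, the Cauchy--Schwarz inequality gives
\[
D^2=\Big(\sum_k(U-\bar U)(\PP_1-\PP_2)\Big)^2\le16\,\cI\sum_k(U-\bar U)^2(\PP_1+\PP_2)\le8\,\cI\,(4V+D^2).\qedhere
\]
\end{proof}

We first prove the recovery result.

\begin{proof}[Proof of Theorem \ref{thm_1}]
We may assume that $\delta\le1$ and $K^2n^{\delta-1}\le1$, so that Proposition \ref{prop_factor} applies. Put
\[
\mu=1-p>0,\qquad\ell=\lceil n^{\delta/3}\rceil,\qquad\eta^2=n\ell^2\kappa^2 .
\]
Since $\kappa\ge1/n$, we have
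\begin{equation}\label{eq:eta}
n^{-1}\le\kappa\le\eta^2\lesssim K^2n^{\delta-1}\le1 .
\end{equation}
It is enough to verify the hypothesis of Lemma \ref{lem_criteria}(a) with $C\eta$ in place of $\eta$. We take $\lambda_0=\widehat\cN(\kb\Omega\Omega)$ and fix $\Psi$.

Label the errors by $\sigma\in\{\pm1\}^n$. The Kraus operators are $\sqrt{\PP(\sigma)}\,Z_{\{x:\sigma_x=-1\}}$, where under $\PP$ the signs $\sigma_x$ are independent with mean $\mu$. Divide $[n]$ into intervals, called \textit{blocks}, with lengths between $\ell$ and $2\ell$. Let $m_B(\sigma)$ be the average of $\sigma$ over the block $B$, and let
\[
T=\{\sigma:|m_B(\sigma)-\mu|\le\ell^{-1/4}\text{ for every block }B\}.
\]
Hoeffding's inequality gives $\PP(T^c)\le2ne^{-\sqrt\ell/2}\lesssim n^{-2}$.

For two errors $\sigma,\tau$, set $A(\sigma,\tau)=\{x:\sigma_x\ne\tau_x\}$. The indicator of $x\in A(\sigma,\tau)$ is
\[
d_x(\sigma,\tau)=\tfrac12\sigma_x(\sigma_x-\tau_x).
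\]
We write $d_S=\prod_{x\in S}d_x$, and use the same convention for other families indexed by sites. To a kernel $M(\sigma,\tau)$ whose values are operators on $\cC_K$, we associate the operator
\[
[M]=\sum_{\sigma,\tau\in T}\sqrt{\PP(\sigma)\PP(\tau)}\;g(A(\sigma,\tau))\,\kb\sigma\tau\otimes\tr_\cC\big(M(\sigma,\tau)\kb\Psi\Psi\big).
\]
By Proposition \ref{prop_factor} and Lemma \ref{lem_vacuum}, the compressions of $\varrho$ and $\lambda$ to the errors in $T$ are $[\sum_Sd_Sw_S]$ and $[\one]$. Both states give weight $\PP(T^c)$ to the other errors, so the compression changes each of them by at most $2\PP(T^c)^{1/2}$ in trace norm. Hence
\begin{equation}\label{eq:typical}
\Big\lVert\varrho-\Big[\sum_Sd_Sw_S\Big]\Big\rVert_1+\norm{\lambda-[\one]}_1\lesssim\eta^2 .
\end{equation}

The weight $g(A(\sigma,\tau))$ depends on $\sigma$ only through the products $\sigma_x\sigma_y$. We now approximate $\sigma_x$ itself by a polynomial in these products. This is the step that requires $p<1$. Let $N=\lceil12/\delta\rceil$, and let $q$ be the Taylor polynomial of degree $N-1$ of $u\mapsto u^{-1/2}$ at $\mu^2$. Then $|m\,q(m^2)-1|\lesssim|m-\mu|^N$ for $|m|\le1$. For $x$ in the block $B$, define
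\[
\hat\sigma_x=\sigma_x\,m_B(\sigma)\,q\big(m_B(\sigma)^2\big),\qquad
v_x(\sigma,\tau)=\tfrac12\sigma_x(\hat\sigma_x-\hat\tau_x),\qquad
e_x=d_x-v_x .
\]
On $T$ we have $|\hat\sigma_x-\sigma_x|\lesssim\ell^{-N/4}\le n^{-1}$. Multiplying a kernel $M$ by a function of $\sigma$, or of $\tau$, multiplies $[M]$ on the left, or on the right, by a diagonal operator. Consequently, for every $M$,
\begin{equation}\label{eq:multiplier}
\norm{[d_xM]}_1\le\norm{[M]}_1,\qquad
\norm{[e_xM]}_1\le Cn^{-1}\norm{[M]}_1 .
\end{equation}

These bounds involve no cancellation, and we use them only for remainders. The cancellation is contained in the next lemma. Call $S\subset[n]$ \textit{sparse} if it has at most one point in each block.

\begin{lemma}\label{lem_average}
Let $M=\sum_{S\text{ sparse}}v_SM_S$, where the $M_S$ are operators on $\cC_K$ with $\norm{M_S}\le\kappa^{|S|}$. Then $\norm{[M]}_1\lesssim1$. If in addition $M_\emptyset=0$, then every self-adjoint $O$ satisfies
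\[
|\tr O[M]|\lesssim\eta\,\big(\tr O^2[\one]\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha(\sigma)$ be the vector with coordinates $\sqrt{J_{xy}}\,\sigma_x\sigma_y$, indexed by the unordered pairs of distinct sites. Let $\xi$ be a standard Gaussian vector with the same indices, and $\varphi$ its density. With $\beta=\alpha(\sigma)-\alpha(\tau)$, the definition of $g$ says that
\begin{equation}\label{eq:gauss}
g(A(\sigma,\tau))=e^{-|\beta|^2/2}=\EE\,e^{i\xi\cdot\beta}.
\end{equation}

Fix $x$ in a block $B$. We can write
\[
\sigma_xm_B(\sigma)=|B|^{-1}+\mathbf a\cdot\alpha(\sigma),\qquad
m_B(\sigma)^2=|B|^{-1}+\mathbf b\cdot\alpha(\sigma).
\]
Here $\mathbf a$ has the coordinates $|B|^{-1}J_{xy}^{-1/2}$ on the pairs $\{x,y\}\subset B$ containing $x$, the vector $\mathbf b$ has the coordinates $2|B|^{-2}J_{yy'}^{-1/2}$ on all pairs $\{y,y'\}\subset B$, and their other coordinates vanish. By \eqref{eq:Jlower}, $|\mathbf a|^2\le32\ell$ and $|\mathbf b|^2\le32$. Now
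\[
\hat\tau_x=\big(\sigma_xm_B(\sigma)-\mathbf a\cdot\beta\big)\,q\big(m_B(\sigma)^2-\mathbf b\cdot\beta\big).
\]
Therefore $v_x(\sigma,\tau)=Q_{x,\sigma}(\beta)$, where $Q_{x,\sigma}$ is a linear combination of the monomials $(\mathbf a\cdot\beta)^j(\mathbf b\cdot\beta)^k$ with $j\le1$, $k<N$ and $(j,k)\ne(0,0)$. Its coefficients do not depend on $\tau$ and are bounded by $C$.

Define the random variable $V_{x,\sigma}=\varphi(\xi)^{-1}\,Q_{x,\sigma}(i\nabla)\varphi(\xi)$. It depends only on the coordinates of $\xi$ indexed by pairs inside $B$. Integration by parts gives $\EE(V_{x,\sigma}e^{i\xi\cdot\beta})=Q_{x,\sigma}(\beta)e^{-|\beta|^2/2}$ for every vector $\beta$, and in particular $\EE V_{x,\sigma}=0$. The degrees are bounded and $\mathbf a$ enters at most linearly, so $\EE|V_{x,\sigma}|^2\lesssim\ell$. Variables from different blocks are independent. Thus, for sparse $S$, the product $V_{S,\sigma}=\prod_{x\in S}V_{x,\sigma}$ satisfies
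\begin{equation}\label{eq:gauss2}
v_S(\sigma,\tau)\,g(A(\sigma,\tau))=\EE\big(V_{S,\sigma}e^{i\xi\cdot\beta}\big),
\qquad
\EE|V_{S,\sigma}|^2\le(C\ell)^{|S|}.
\end{equation}

Introduce the random vectors
\begin{align*}
\Theta&=\sum_{\sigma\in T}\sqrt{\PP(\sigma)}\,e^{i\xi\cdot\alpha(\sigma)}\,|\sigma\rangle\otimes\Psi,\\
\Xi&=\sum_{\sigma\in T}\sqrt{\PP(\sigma)}\,e^{i\xi\cdot\alpha(\sigma)}\,|\sigma\rangle\otimes\sum_{S\text{ sparse}}V_{S,\sigma}M_S\Psi .
\end{align*}
By \eqref{eq:gauss} and \eqref{eq:gauss2}, $[\one]=\EE\tr_\cC\kb\Theta\Theta$ and $[M]=\EE\tr_\cC\kb\Xi\Theta$. Since $\norm\Theta\le1$, the Cauchy--Schwarz inequality yields
\[
\norm{[M]}_1^2\le\EE\norm\Xi^2,\qquad
|\tr O[M]|^2\le\EE\norm\Xi^2\;\tr O^2[\one].
\]

For fixed $\sigma$, the variables $V_{S,\sigma}$ and $V_{S',\sigma}$ are orthogonal unless $S$ and $S'$ meet exactly the same blocks. A given family of $k$ blocks corresponds to at most $(2\ell)^k$ sparse sets. By the triangle inequality, its contribution to $\EE\norm\Xi^2$ is at most $(C\ell^3\kappa^2)^k$. There are at most $n/\ell$ blocks, so the nonempty families contribute in total at most
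\[
(1+C\ell^3\kappa^2)^{n/\ell}-1\le e^{C\eta^2}-1\lesssim\eta^2 .
\]
The empty family contributes at most $\norm{M_\emptyset}^2$. Both assertions follow.
\end{proof}

We return to the kernel $\sum_Sd_Sw_S$. In each product $d_S$, substitute $d_x=v_x+e_x$ at those points of $S$ which are alone in their block, and expand. For $D\subset[n]$, let $D'$ be the set of points of $D$ that share their block with no other point of $D$. Grouping the terms according to the set $D$ of sites that carry a factor $e_x$ or $d_x$, we obtain
\[
\sum_Sd_Sw_S=\sum_{D\subset[n]}e_{D'}\,d_{D\setminus D'}\,M^D,
\qquad
M^D=\sum_Sv_S\,w_{S\cup D},
\]
where the last sum runs over the sparse sets $S$ that avoid all blocks meeting $D$.

The first part of Lemma \ref{lem_average}, applied to $\kappa^{-|D|}M^D$, gives $\norm{[M^D]}_1\lesssim\kappa^{|D|}$. By \eqref{eq:multiplier}, the terms with $D\ne\emptyset$ have total trace norm at most a constant times
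\[
\sum_{D\ne\emptyset}(C/n)^{|D'|}\kappa^{|D|}
=\prod_B\Big(1+\frac{C|B|\kappa}n+\sum_{k\ge2}\binom{|B|}k\kappa^k\Big)-1
\le e^{C(\kappa+n\ell\kappa^2)}-1\lesssim\eta^2 .
\]
Here we used \eqref{eq:eta} and $\ell\kappa\lesssim1$. The term $D=\emptyset$ is $[\one]+[M^\emptyset-\one]$, and the second part of Lemma \ref{lem_average} applies to $M^\emptyset-\one$. Together with \eqref{eq:typical}, this shows that for self-adjoint $O$ with $\norm O\le1$,
\[
|\tr O(\varrho-\lambda)|\lesssim\eta\,\big(\tr O^2[\one]\big)^{1/2}+\eta^2\lesssim\eta\,(\tr O^2\lambda)^{1/2}+\eta^2 .
\]
The constants do not depend on $\Psi$. Lemma \ref{lem_criteria}(a) and \eqref{eq:eta} give $\cI_Z\lesssim K^2n^{\delta-1}$, which proves Theorem \ref{thm_1}.
\end{proof}

We turn to the lower bounds. The Kraus operators of flagged dephasing are indexed by the selected set $L\subset[n]$ and the outcomes $(s_x)_{x\in L}$ of the measurements. The laws $\PP_i$ in Lemma \ref{lem_criteria}(b) are the laws of this record. We may assume that $p>0$, and we have to find two code states and a statistic of the record that tells them apart.

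\begin{proof}[Proof of Theorem \ref{thm_2}]
We work with $\epsilon=+$. By \eqref{eq:JW}, the operator $\Sigma=\sum_xZ_x$ equals
\[
\Sigma=-i\sum_{r\bmod2n}e^{i\pi r/n}(\psi_r\psi_{-r}+\psi_r\psi_{n-r}).
\]
For $0<r<n/2$ and $\theta_r=\pi r/n$, the terms that involve the modes $r$ and $n-r$ add up to
\[
\Sigma_r=2\sin\theta_r\,(1-\psi_r^*\psi_r-\psi_{n-r}^*\psi_{n-r})-2i\cos\theta_r\,(\psi_r\psi_{n-r}-\psi_{n-r}^*\psi_r^*).
\]
The eigenvalues of $\Sigma_r$ are $0$ and $\pm2$. If $n$ is odd there is one more term, $1-2\psi_{n/2}^*\psi_{n/2}$, which equals $1$ on $\cF_+$.

Consider the code states
\[
\Psi_\pm=\prod_{0<r<K}\frac{1\pm i\psi_{n-r}^*\psi_r^*}{\sqrt2}\;\Omega .
\]
In both of them the commuting observables $\Sigma_r$ are independent, so the variance of $\Sigma$ is at most $2n$. The expectation of $\Sigma_r$ in $\Psi_\pm$ is $\pm2\cos\theta_r$ for $r<K$, and it does not depend on the sign for $r>K$. Hence the two expectations of $\Sigma$ differ by
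\[
4\sum_{0<r<K}\cos\theta_r=\frac{2\sin(\pi K/n)}{\sin\vartheta}\ge2K .
\]
The statistic $U=\sum_{x\in L}s_x$ has mean $p\langle\Sigma\rangle$ and variance $p^2\operatorname{Var}\Sigma+p(1-p)n\le2pn$. Lemma \ref{lem_criteria}(b), with $D\ge2pK$ and $V=2pn$, gives the stated bound.
\end{proof}

Finally, we treat dephasing along the Ising axis.

\begin{proof}[Proof of Theorem \ref{thm_3}]
We compare the code states $\Omega$ and $\Omega'_{-1}$. For $x<y$, put $g_{xy}=g(\{x,\dots,y-1\})$. By Lemma \ref{lem_vacuum}, the expectations of $X_xX_y$ in these states are
\begin{equation}\label{eq:XX}
g_{xy}\qquad\text{and}\qquad g_{xy}\big(\cos((y-x)\vartheta)+\sin((y-x)\vartheta)\big).
\end{equation}
Two sites at cyclic distance $m$ have coupling $(16m^2)^{-1}+O(m^{-4}+n^{-2})$. If $x$ and $y$ are at cyclic distance $r$, then the arc $\{x,\dots,y-1\}$ separates $2\min(m,r)$ pairs at distance $m<n/2$, and $r$ pairs at distance $n/2$ when $n$ is even. Summing over $m$, we get $\log g_{xy}=-\frac14\log r+O(1)$. Thus
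\begin{equation}\label{eq:gxy}
g_{xy}\simeq r^{-1/4},\qquad\sum_{x<y}g_{xy}\simeq n^{7/4}.
\end{equation}

We also need four-point functions. Sites $x_1<x_2<x_3<x_4$ cut the cycle into four arcs $A_1,\dots,A_4$, where $A_i$ starts at $x_i$. By Lemma \ref{lem_vacuum}, the expectation of $X_{x_1}X_{x_2}X_{x_3}X_{x_4}$ in either state is at most $\sqrt2\,g(A_1\cup A_3)$. If $J(A,A')$ denotes the total coupling between two sets, then
\[
g(A_1\cup A_3)=g_{x_1x_2}\,g_{x_3x_4}\,e^{4J(A_1,A_3)}=g_{x_2x_3}\,g_{x_1x_4}\,e^{4J(A_2,A_4)} .
\]
The distance from the shortest arc to the opposite one is at least its own length. So one of the two total couplings is bounded by an absolute constant, and
\begin{equation}\label{eq:four}
g(A_1\cup A_3)\lesssim g_{x_1x_2}\,g_{x_3x_4}+g_{x_2x_3}\,g_{x_1x_4}.
\end{equation}

Now take $U=\sum_{x,y\in L,\ x<y}s_xs_y$. The factor in parentheses in \eqref{eq:XX} is always at least $1$, and it exceeds $1$ by a fixed amount when $n/4\le y-x\le3n/4$. By \eqref{eq:gxy}, the two means of $U$ differ by $D\gtrsim p^2n^{7/4}$. In $U^2$, separate the terms with two, three and four distinct sites. By \eqref{eq:gxy} and \eqref{eq:four}, in both states
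\[
\EE\,U^2\lesssim p^2n^2+p^3n^{11/4}+p^4n^{7/2}\lesssim p^2n^2\,(1+p^2n^{3/2}).
\]
Lemma \ref{lem_criteria}(b) gives $\cI_X^\fl\gtrsim p^2n^{3/2}/(1+p^2n^{3/2})$, which proves Theorem \ref{thm_3}.
\end{proof}

\end{document}
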